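\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bph}{\boldsymbol{\varphi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
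\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\gt}{\nabla_{\!\boldsymbol{\tau}}}
\newcommand{\lt}{\Delta_{\boldsymbol{\tau}}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\Et}{E_{\mathrm{tot}}}

\begin{document}

\title{A Short Existence Proof for Global Quasi-strong Solutions\\
to a Navier--Stokes--Voigt--Cahn--Hilliard System\\ with Bulk-surface Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Knopf, Lv and Wu recently constructed global quasi-strong solutions to a Voigt-regularized model for two-phase flows with unmatched densities, singular potentials and dynamic boundary conditions. We give a short proof of their theorem. The only approximation of the evolution problem is a time discretization in which each step consists of a monotone equation for the chemical potentials and a linear equation for the velocity. The potentials and the initial data are left unchanged. Two discrete estimates and one passage to the limit yield a solution that satisfies the energy equality. The argument is the same for all coupling parameters $K,L\in[0,+\infty]$. It therefore also covers two cases that had been left open, namely $K=0$, and $L=0$ with unmatched densities.

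\medskip\noindent
\textit{Keywords}: Two-phase flow, Voigt regularization, bulk-surface Cahn--Hilliard system, singular potential, time discretization, monotone operator.

\smallskip\noindent
\textit{MSC 2020}: 35A01, 35Q35, 35K55, 47H05.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}

In a diffuse interface description of two immiscible fluids, a phase-field $\varphi$ with values in $[-1,1]$ records the local composition of the mixture. For incompressible fluids of different densities, Abels, Garcke and Gr\"un \cite{AGG} coupled a Cahn--Hilliard equation for $\varphi$ to a momentum balance for the volume-averaged velocity $\bv$. We consider their model with an additional Voigt term in the stress. Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\bn$, and let $T>0$. In $Q_T=\Omega\times(0,T)$ the equations are
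\begin{subequations}\label{bulk}
\begin{align}
&\partial_t(\rho(\varphi)\bv)+\Div\big(\bv\otimes(\rho(\varphi)\bv+\mathbf J)\big)-\Div\mathbf S+\nabla p=\mu\nabla\varphi,\qquad \Div\bv=0,\\
&\partial_t\varphi+\bv\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi).\label{bulkCH}
\end{align}
\end{subequations}
Here $p$ is the pressure, $\mu$ is the chemical potential, and $F$ is a singular potential such as the logarithmic one. With constants $\rho_1,\rho_2,\alpha>0$, the viscosity $\nu$ and the symmetric gradient $\DD$, we have set
\[
\rho(\varphi)=\frac{\rho_1+\rho_2}{2}+\rho'\varphi,\quad \rho'=\frac{\rho_1-\rho_2}{2},\quad
\mathbf J=-\rho'\nabla\mu,\quad \mathbf S=2\nu(\varphi)\DD\bv+2\alpha\DD\partial_t\bv .
\]

Moving contact lines and an exchange of material with the wall call for dynamic boundary conditions. A model with a second Cahn--Hilliard equation on $\Gamma$ was derived by Giorgini and Knopf \cite{GK}. The variant used here, in which the slip velocity is divergence free on $\Gamma$, comes from \cite{KYL}. On $\Sigma_T=\Gamma\times(0,T)$ we require
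\begin{subequations}\label{bdry}
\begin{align}
&\bv\cdot\bn=0,\quad \Div_\Gamma\bv=0,\quad
[\mathbf S\bn]_{\boldsymbol\tau}+\beta(\psi)\bv+\gt q=-\psi\gt\theta+\tfrac12(\mathbf J\cdot\bn)\bv,\\
&\partial_t\psi+\bv\cdot\gt\psi=\lt\theta-\dn\mu,\qquad \theta=-\lt\psi+\dn\varphi+G'(\psi),\label{surfCH}\\
&K\dn\varphi=\psi-\varphi,\qquad L\dn\mu=\theta-\mu.\label{coupling}
\end{align}
\end{subequations}
The unknowns $\psi$, $\theta$, $q$ are the surface phase-field, chemical potential and pressure, $G$ is a singular surface potential, and $\beta$ is a friction coefficient. The subscript $\boldsymbol\tau$ marks tangential parts and operators. The parameters $K,L$ lie in $[0,+\infty]$, and for the value $+\infty$ the corresponding condition in \eqref{coupling} means that the normal derivative vanishes. Writing $\bph=(\varphi,\psi)$ and $\bmu=(\mu,\theta)$, we prescribe
\begin{equation}\label{init}
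\bv|_{t=0}=\bv_0,\qquad \bph|_{t=0}=\bph_0=(\varphi_0,\psi_0).
\end{equation}
Let $\chi(r)=1/r$ for $0<r<+\infty$ and $\chi(0)=\chi(+\infty)=0$. The energy of the system is
\begin{align*}
\Et(\bv,\bph)&=\int_\Omega\Big(\frac12\rho(\varphi)|\bv|^2+\alpha|\DD\bv|^2\Big)\dx+\Ef(\bph),\\
\Ef(\bph)&=\int_\Omega\Big(\frac12|\nabla\varphi|^2+F(\varphi)\Big)\dx
+\int_\Gamma\Big(\frac12|\gt\psi|^2+G(\psi)+\frac{\chi(K)}2|\psi-\varphi|^2\Big)\dS .
\end{align*}

For related models without the Voigt term, global weak solutions have been obtained by implicit time discretization; see \cite{ADG} for classical boundary conditions and \cite{GGW,Stange} for dynamic ones. The Cahn--Hilliard subsystem with a given velocity was studied in \cite{KS,GKS}. A Voigt term was used in a contact line problem of Allen--Cahn type in \cite{GGP}.

Problem \eqref{bulk}--\eqref{init} itself was treated by Knopf, Lv and Wu \cite[Theorem~2.1]{KLW}. They obtained global quasi-strong solutions satisfying the energy equality when $K>0$, assuming $\rho_1=\rho_2$ if $L=0$. Theirs is the only proof known to us. It adds a viscous term and an auxiliary singular potential to the Cahn--Hilliard subsystem, approximates the initial data, and develops a regularity and separation theory for the modified subsystem. Following \cite{Gior}, this is combined with a Galerkin scheme, based on a bulk-surface Stokes operator, and with Schauder's theorem. Three successive limits remove the approximations, and two further limits give the cases $L=0$ and $L=+\infty$.

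\medskip\noindent\textbf{Goals and main ideas.}
We prove the same theorem without these constructions and without the restrictions on $K$ and on the densities (Theorem~\ref{main}). No result of \cite{KLW} is used, nor any existence result for Cahn--Hilliard systems. There are three ingredients.
\begin{itemize}
\item[(1)] \emph{A decoupled time step.} We advance $(\bph,\bmu)$ with the old velocity, and then $\bv$ by the Lax--Milgram theorem. Such splittings are familiar in numerical analysis \cite{KSW,GGM,HKS}, as are the convex-concave treatment of the potential \cite{ES,Eyre} and the lagged density in the inertial term \cite{GQ}. Here the Voigt term absorbs the splitting error, including its boundary part, so the discrete energy decreases.

\item[(2)] \emph{The chemical potential as the unknown.} The convex part of the free energy defines an operator $\cA$ whose inverse is monotone, Lipschitz and has bounded range. Written in terms of $\bmu$, the Cahn--Hilliard step is therefore a monotone equation. One inequality (Lemma~\ref{mean}) gives both its solvability and the bound on the mean values of $\bmu$, for all $K$ and $L$. It takes the place of the pointwise inequalities of \cite{KNP,MZ}.

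\item[(3)] \emph{The higher-order estimate at the discrete level.} As in \cite{GMT,Gior} and \cite[Lemma~4.6]{KLW}, the key estimate comes from testing with $\partial_t\bmu$. Most of the approximations in \cite{KLW} serve to justify this test. Its discrete version needs no justification and starts from the given initial data. Expressed through the total flux of $\bph$, it leads to a linear Gronwall inequality in a few lines.
\end{itemize}

\noindent\textbf{Plan of this paper.}
Section~\ref{sec:pre} fixes the setting and states the theorem. Section~\ref{sec:approx} introduces and solves the discrete problem. Section~\ref{sec:exist} contains the two estimates, the passage to the limit and the energy equality.

\section{Preliminaries and Main Result}\label{sec:pre}

\subsection{Preliminaries}

Let $\cL^p=L^p(\Omega)\times L^p(\Gamma)$ and $\cH^k=H^k(\Omega)\times H^k(\Gamma)$, with elements $\bu=(u,u_\Gamma)$. Inequalities such as $|\bu|\le1$ refer to both components and hold almost everywhere. A scalar function applied to a pair acts on both components. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of any product of $L^2$-spaces, and $\|\bu\|_{\cH^1}^2=\|\bu\|^2+\|\nabla u\|^2+\|\gt u_\Gamma\|^2$. For $r\in[0,+\infty]$ we define
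\begin{align*}
\cH^1_r&=\cH^1\ \text{ if }r>0,& \cH^1_0&=\{\bu\in\cH^1: u|_\Gamma=u_\Gamma\},\\
\cW^2_r&=\{\bu\in\cH^2: r\dn u=u_\Gamma-u\text{ on }\Gamma\},&
A_r\bu&=(-\Delta u,\,-\lt u_\Gamma+\dn u),
\end{align*}
with the same convention for $r=+\infty$ as in \eqref{coupling}, and the bulk-surface gradient
\[
\nabla_r\bu=\big(\nabla u,\ \gt u_\Gamma,\ \chi(r)^{1/2}(u_\Gamma-u)\big)\in \mathbf L^2(\Omega)\times\mathbf L^2(\Gamma)\times L^2(\Gamma).
\]
The space $\cH^1_r$ is dense in $\cL^2$, so $\cL^2$ embeds injectively into $(\cH^1_r)'$. The kernel $\cN$ of $\nabla_L$ in $\cH^1_L$ consists of locally constant pairs and is finite-dimensional. If $P$ denotes the $\cL^2$-orthogonal projection onto $\cN$, Poincar\'e's inequality reads
\begin{equation}\label{poincare}
\|\bz-P\bz\|_{\cH^1}\le C\|\nabla_L\bz\|\qquad\text{for all }\bz\in\cH^1_L .
\end{equation}
Besides the usual embedding and trace theorems and Korn's inequality, we use four standard results.
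\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=*]
\item\label{ell} \emph{Linear elliptic regularity.} Let $\bu\in\cH^1_r$ and $\bxi\in\cL^2$. Then $(\nabla_r\bu,\nabla_r\bz)=(\bxi,\bz)$ for all $\bz\in\cH^1_r$ if and only if $\bu\in\cW^2_r$ and $A_r\bu=\bxi$. In this case $\|\bu\|_{\cH^2}\le C(\|\bxi\|+\|\bu\|)$. For $r<+\infty$ see \cite[Theorem~3.3]{KL}. For $r=+\infty$ the problem splits into a Neumann problem and a Laplace--Beltrami equation.

\item\label{ehr} \emph{Ehrling's lemma.} If a Banach space $B_1$ embeds compactly into $B_2$, and $B_2$ embeds continuously and injectively into $B_3$, then $\|z\|_{B_2}\le\varepsilon\|z\|_{B_1}+C_\varepsilon\|z\|_{B_3}$ for every $\varepsilon>0$.

\item\label{BM} \emph{Browder--Minty theorem} \cite[Section~II.2]{Sho}. Let $V$ be a separable Hilbert space and let $\cT:V\to V'$ be monotone and Lipschitz continuous. If $\langle\cT z,z\rangle>0$ for all $z$ outside some ball, then $\cT$ has a zero.

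\item\label{chain} \emph{Chain rule} \cite[Lemma~3.3]{Bre}. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $H$. If $u\in H^1(0,T;H)$, $\xi\in L^2(0,T;H)$ and $\xi(t)\in\partial\Phi(u(t))$ a.e., then $\Phi(u)$ is absolutely continuous on $[0,T]$ with derivative $(\xi,\partial_tu)_H$.
\end{enumerate}

Velocities are taken from the following closed subspace of $\mathbf H^1(\Omega)$, with the induced norm:
\[
\bX=\{\bw\in\mathbf H^1(\Omega):\ \Div\bw=0\text{ in }\Omega,\ \ \bw\cdot\bn=0\text{ and }\Div_\Gamma\bw=0\text{ on }\Gamma\}.
\]
The last condition means that $\int_\Gamma\bw\cdot\gt\zeta\dS=0$ for all $\zeta\in H^1(\Gamma)$. Since $d\le3$, the map $\bw\mapsto(\bw,\bw|_\Gamma)$ is bounded from $\bX$ into $\mathbf L^4(\Omega)\times\mathbf L^4(\Gamma)$ and compact into $\bY=\mathbf L^4(\Omega)\times\mathbf L^2(\Gamma)$. For $\bw\in\bX$ we abbreviate
\[
\bu\bw=(u\bw,\,u_\Gamma\bw|_\Gamma,\,0),\qquad \bw\cdot\nabla\bu=(\bw\cdot\nabla u,\,\bw\cdot\gt u_\Gamma).
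\]
H\"older's inequality and integration by parts give, for $\bu\in\cH^2$ and $\bz\in\cH^1$,
\begin{gather}
\|\bu\bw\|\le C\|\bu\|_{\cL^4}\|\bw\|_{\bX},\qquad \|\bw\cdot\nabla\bu\|\le C\|\bu\|_{\cH^2}\|\bw\|_{\bX},\label{prod}\\
(\bu\bw,\nabla_L\bz)=-(\bw\cdot\nabla\bu,\bz).\label{ibp}
\end{gather}
For $|\bph|\le1$, $\bM\in\mathbf H^1(\Omega)$ and $\bv,\bw\in\bX$ we introduce the forms
\begin{align*}
m_{\bph}(\bv,\bw)&=\int_\Omega\big(\rho(\varphi)\bv\cdot\bw+2\alpha\DD\bv:\DD\bw\big)\dx,\\
a_{\bph}(\bv,\bw)&=\int_\Omega2\nu(\varphi)\DD\bv:\DD\bw\dx+\int_\Gamma\beta(\psi)\bv\cdot\bw\dS,\\
b(\bM;\bv,\bw)&=\int_\Omega(\bM\cdot\nabla)\bv\cdot\bw\dx-\frac12\int_\Gamma(\bM\cdot\bn)\,\bv\cdot\bw\dS .
\end{align*}
By Korn's inequality there is $c_*>0$, independent of $\bph$, such that
\begin{equation}\label{korn}
m_{\bph}(\bw,\bw)\ge c_*\|\bw\|_{\bX}^2 .
\end{equation}
The divergence theorem yields
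\begin{equation}\label{skew}
b(\bM;\bv,\bw)+b(\bM;\bw,\bv)=-\int_\Omega(\Div\bM)\,\bv\cdot\bw\dx .
\end{equation}
Solving \eqref{skew} for $b(\bM;\bv,\bw)$ removes the derivative from $\bv$, so H\"older's inequality gives
\begin{equation}\label{bbound}
|b(\bM;\bv,\bw)|\le C\|\bM\|_{\mathbf H^1(\Omega)}\|\bv\|_{\bY}\|\bw\|_{\bX}.
\end{equation}

\subsection{Main result}

We write $f=F'$, $g=G'$ and make the following assumptions.
\begin{enumerate}[label=\textnormal{\bfseries(A\arabic*)},leftmargin=*]
\item\label{A1} The functions $\nu$ and $\beta$ are continuous and positive on $[-1,1]$.
\item\label{A2} $F,G\in C([-1,1])\cap C^2(-1,1)$, and $f(s),g(s)\to\pm\infty$ as $s\to\pm1$. There is $\lambda\ge0$ such that $f'+\lambda\ge1$ and $g'+\lambda\ge1$ on $(-1,1)$.
\item\label{A3} There are $\varrho,c_0>0$ such that $|f|\le\varrho|g|+c_0$ on $(-1,1)$.
\item\label{A4} $\bv_0\in\bX$, $\bph_0\in\cW^2_K$, $|\bph_0|<1$ a.e., and $\bmu_0:=A_K\bph_0+(f(\varphi_0),g(\psi_0))\in\cH^1_L$.
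\end{enumerate}

\begin{definition}\label{def}
A \emph{quasi-strong solution} of \eqref{bulk}--\eqref{init} on $[0,T]$ is a triple $(\bv,\bph,\bmu)$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item It has the regularity
\begin{align*}
&\bv\in H^1(0,T;\bX),\qquad \bmu\in L^\infty(0,T;\cH^1_L)\cap L^2(0,T;\cH^2),\\
&\bph\in L^\infty(0,T;\cH^2),\qquad \partial_t\bph\in L^\infty(0,T;(\cH^1_L)')\cap L^2(0,T;\cH^1),\\
&|\bph|<1\ \text{a.e.},\qquad (f(\varphi),g(\psi))\in L^\infty(0,T;\cL^2).
\end{align*}
\item Equations \eqref{bulkCH}, \eqref{surfCH} and \eqref{coupling} hold almost everywhere. For a.e.\ $t$ and all $\bw\in\bX$,
\begin{equation}\label{weak}
\begin{aligned}
m_{\bph}(\partial_t\bv,\bw)+a_{\bph}(\bv,\bw)
={}&\int_\Omega\big(\mu\nabla\varphi-\rho(\varphi)(\bv\cdot\nabla)\bv+\rho'(\nabla\mu\cdot\nabla)\bv\big)\cdot\bw\dx\\
&-\int_\Gamma\Big(\psi\gt\theta+\frac{\rho'}2(\dn\mu)\bv\Big)\cdot\bw\dS .
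\end{aligned}
\end{equation}
\item The initial conditions \eqref{init} hold.
\end{enumerate}
\end{definition}

\begin{theorem}[Global quasi-strong solutions]\label{main}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain, let $T,\alpha,\rho_1,\rho_2>0$ and $K,L\in[0,+\infty]$, and assume \ref{A1}--\ref{A4}. Then \eqref{bulk}--\eqref{init} has a quasi-strong solution on $[0,T]$. For every $t\in[0,T]$ it satisfies
\begin{equation}\label{energy}
\Et(\bv(t),\bph(t))+\int_0^t\Big(a_{\bph}(\bv,\bv)+\|\nabla_L\bmu\|^2\Big)\,\mathrm ds=\Et(\bv_0,\bph_0),
\end{equation}
where $\|\nabla_L\bmu\|^2=\int_\Omega|\nabla\mu|^2\dx+\int_\Gamma\big(|\gt\theta|^2+\chi(L)|\theta-\mu|^2\big)\dS$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~2.1]{KLW}, where $\theta$ is denoted by $\cL$. There $f=f_0+f_1$ and $g=g_0+g_1$, with $f_0,g_0$ increasing and singular and $f_1,g_1$ Lipschitz on $\mathbb R$, which implies \ref{A2}. The remaining conditions, and the integrability in (i), are stated for $f_0,g_0$ instead of $f,g$. This makes no difference, since $f_1,g_1$ are bounded on $[-1,1]$ and $(f_1(\varphi_0),g_1(\psi_0))\in\cH^1$. Our condition $\bmu_0\in\cH^1_L$ combines their (A4) with their compatibility condition (C) for $L=0$. The inequality $|\bph_0|<1$ a.e.\ is implicit in their (A4), because $f_0,g_0$ are defined only on $(-1,1)$. Finally, their initial velocities and test functions belong to $\bX$.
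\end{remark}

\begin{remark}
The cases $K=0$, and $L=0$ with $\rho_1\ne\rho_2$, are excluded in \cite[Remarks~2.2 and~2.3]{KLW}. The obstacles there are the approximation of $\bph_0$ and the lack of an $\cH^2$-bound for $\bmu$ that is uniform as $L\to0$. Neither arises here, as $\bph_0$, $K$ and $L$ stay fixed. We also do not need $\bv_0|_\Gamma\in\mathbf H^1(\Gamma)$.
\end{remark}

From now on \ref{A1}--\ref{A4} are in force. Constants $C,c>0$ may depend on all the data, including $K$, $L$ and $T$, but not on the time step or the time level.

\section{An Approximate Problem}\label{sec:approx}

\subsection{A singular elliptic operator}

Put $\hat f(s)=f(s)+\lambda s$, $\hat g(s)=g(s)+\lambda s$ and $W(\bu)=(\hat f(u),\hat g(u_\Gamma))$. We define
\[
\cA\bu=A_K\bu+W(\bu),\qquad D(\cA)=\{\bu\in\cW^2_K:\ |\bu|<1\text{ a.e.},\ W(\bu)\in\cL^2\}.
\]
By \ref{A4}, $\bph_0\in D(\cA)$ and $\cA\bph_0=\bmu_0+\lambda\bph_0$. Let $\Phi(\bu)=\Ef(\bu)+\frac\lambda2\|\bu\|^2$ if $\bu\in\cH^1_K$ and $|\bu|\le1$, and $\Phi(\bu)=+\infty$ for all other $\bu\in\cL^2$. This functional is convex. It is also lower semicontinuous on $\cL^2$, since its sublevel sets are bounded in $\cH^1_K$ and $F,G\in C([-1,1])$. From \ref{ell} and $\hat f',\hat g'\ge1$ we get
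\begin{align}
\Phi(\bz)&\ge\Phi(\bu)+(\cA\bu,\bz-\bu)&&\text{for }\bu\in D(\cA),\ \bz\in\cL^2,\label{subgrad}\\
(\cA\bu-\cA\bz,\bu-\bz)&\ge\|\bu-\bz\|_{\cH^1}^2&&\text{for }\bu,\bz\in D(\cA).\label{mono}
\end{align}
Results like the next one are known; see \cite{AW} for Neumann conditions and \cite[Sections~4 and~5]{GKS} for bulk-surface systems. We include a proof.

\begin{proposition}\label{resolvent}
The operator $\cA:D(\cA)\to\cL^2$ is bijective, its inverse $\cR:\cL^2\to\cL^2$ is monotone and Lipschitz continuous, and
\begin{equation}\label{H2}
\|\bu\|_{\cH^2}+\|W(\bu)\|\le C(1+\|\cA\bu\|)\qquad\text{for all }\bu\in D(\cA).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mono}, it suffices to find, for each $\bxi\in\cL^2$, a solution of $\cA\bu=\bxi$ that satisfies \eqref{H2}. Note that for every nondecreasing Lipschitz function $\gamma$ and every $\bu\in\cH^1_K$,
\begin{equation}\label{sign}
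\gamma(\bu)\in\cH^1_K\qquad\text{and}\qquad(\nabla_K\bu,\nabla_K\gamma(\bu))\ge0 .
\end{equation}

\noindent\textbf{\itshape Bounded data.}
Let $\bxi\in\cL^\infty$. Choose $\sigma\in(0,1)$ such that $\hat f(\sigma)$, $\hat g(\sigma)$, $-\hat f(-\sigma)$ and $-\hat g(-\sigma)$ all exceed $\|\bxi\|_{\cL^\infty}$. Define $W_\sigma$ like $W$, with $\hat f$ and $\hat g$ continued affinely with slope one outside $[-\sigma,\sigma]$. The problem
\[
(\nabla_K\bu,\nabla_K\bz)+(W_\sigma(\bu)-\bxi,\bz)=0\qquad\text{for all }\bz\in\cH^1_K
\]
is Lipschitz and strongly monotone, so it has a solution $\bu\in\cH^1_K$ by \ref{BM}. Taking $\bz=\max\{\bu-\sigma,0\}$ or $\bz=\min\{\bu+\sigma,0\}$ and using \eqref{sign}, we find $\|\bz\|^2\le(W_\sigma(\bu)-\bxi,\bz)\le0$. Hence $|\bu|\le\sigma$, and \ref{ell} shows that $\bu\in D(\cA)$ and $\cA\bu=\bxi$.

\smallskip\noindent\textbf{\itshape The estimate.}
For this solution we may take $\bz=\hat f(\bu)$, and \eqref{sign} gives
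\[
\int_\Omega\hat f(u)^2\dx+\int_\Gamma\hat f(u_\Gamma)\hat g(u_\Gamma)\dS\le(\bxi,\hat f(\bu)).
\]
Near $\pm1$ the functions $\hat f$ and $\hat g$ have the same sign, so \ref{A3} implies $\hat f^2\le2\varrho\hat f\hat g+C$ on $(-1,1)$. Thus $\|\hat f(u)\|\le C(1+\|\bxi\|)$. Testing the surface equation $-\lt u_\Gamma+\hat g(u_\Gamma)=\xi_\Gamma-\dn u$ with $\hat g(u_\Gamma)$ gives $\|\hat g(u_\Gamma)\|\le\|\xi_\Gamma\|+\|\dn u\|$. By \ref{ell},
\[
\|\bu\|_{\cH^2}+\|W(\bu)\|\le C(1+\|\bxi\|+\|\dn u\|).
\]
The last term can be absorbed, because $\|\dn u\|\le C\|u\|_{H^{7/4}(\Omega)}\le\varepsilon\|u\|_{H^2(\Omega)}+C_\varepsilon$ by \ref{ehr} and $|u|\le1$. This proves \eqref{H2} with a constant independent of $\sigma$.

\smallskip\noindent\textbf{\itshape General data.}
Let $\bxi_k\in\cL^\infty$ converge to $\bxi$ in $\cL^2$, and let $\cA\bu_k=\bxi_k$. By \eqref{H2}, a subsequence of $\bu_k$ converges to some $\bu$ weakly in $\cW^2_K$ and almost everywhere, and $W(\bu_k)$ is bounded in $\cL^2$. Fatou's lemma gives $|\bu|<1$ a.e. Hence $W(\bu_k)\to W(\bu)$ almost everywhere, and therefore weakly in $\cL^2$. So $\bu\in D(\cA)$, $\cA\bu=\bxi$, and \eqref{H2} persists.
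\end{proof}

The gradient $\nabla_L\bmu$ does not control the component $P\bmu$. The following lemma does.

\begin{lemma}\label{mean}
Let $\bu\in\cL^2$ satisfy $|\bu|\le1$ and $P\bu=P\bph_0$. Let $\bmu\in\cH^1_L$ and $\bph=\cR(\bmu+\lambda\bu)$. Then
\[
c\|\bmu\|_{\cH^1}\le(\bmu,\bph-\bu)+C(1+\|\nabla_L\bmu\|),
\]
with $c,C>0$ independent of $\bu$ and $\bmu$.
\end{lemma}

\begin{proof}
For $\bc\in\cN$ with $\|\bc\|=1$, let $\by_{\bc}=\cR(\cA\bph_0+\bc)$. Then $\by_{\bc}\neq\bph_0$, so $(\bc,\by_{\bc}-\bph_0)>0$ by \eqref{mono}. This quantity is continuous in $\bc$, and the unit sphere of $\cN$ is compact. Hence it is bounded below by some $c_1>0$.

Now choose $\bc$ with $P\bmu=\|P\bmu\|\,\bc$. By monotonicity, $(\bmu+\lambda\bu-\cA\bph_0-\bc,\,\bph-\by_{\bc})\ge0$. Since $|\bu|,|\bph|,|\by_{\bc}|\le1$, it follows that $(\bmu,\bph-\by_{\bc})\ge-C$. Using $P\bu=P\bph_0$ and \eqref{poincare}, we obtain
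\begin{align*}
(\bmu,\bph-\bu)&\ge(P\bmu,\by_{\bc}-\bph_0)+(\bmu-P\bmu,\by_{\bc}-\bu)-C\\
&\ge c_1\|P\bmu\|-C(1+\|\nabla_L\bmu\|).
\end{align*}
Another application of \eqref{poincare} gives the claim.
\end{proof}

\subsection{The approximate problem}

By \ref{ell} and \eqref{ibp}, for functions with the regularity of Definition~\ref{def}(i), condition (ii) is equivalent to the validity, for a.e.\ $t$, of
\begin{subequations}\label{cont}
\begin{align}
&(\partial_t\bph,\bz)+(\nabla_L\bmu-\bph\bv,\nabla_L\bz)=0&&\text{for all }\bz\in\cH^1_L,\label{c1}\\
&\bph\in D(\cA),\qquad \cA\bph=\bmu+\lambda\bph,\label{c2}\\
&m_{\bph}(\partial_t\bv,\bw)+a_{\bph}(\bv,\bw)+b(\bM;\bv,\bw)=-(\bph\bw,\nabla_L\bmu)&&\text{for all }\bw\in\bX,\label{c3}
\end{align}
\end{subequations}
where $\bM=\rho(\varphi)\bv-\rho'\nabla\mu$ is the mass flux. Here we used $\bM\cdot\bn=-\rho'\dn\mu$ and $\int_\Omega\mu\nabla\varphi\cdot\bw\dx=-\int_\Omega\varphi\bw\cdot\nabla\mu\dx$.

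Let $h=T/N$ with an integer $N\ge1$, and write $\partial_hy^n=(y^n-y^{n-1})/h$. We start from
\[
\bv^{-1}=\bv^0=\bv_0,\qquad\bph^{-1}=\bph^0=\bph_0,\qquad\bmu^0=\bmu_0 ,
\]
and abbreviate $m_n=m_{\bph^n}$, $a_n=a_{\bph^n}$ and
\[
\bj^n=\nabla_L\bmu^n-\bph^{n-1}\bv^{n-1},\qquad \bM^n=\rho(\varphi^{n-1})\bv^{n-1}-\rho'\nabla\mu^n .
\]
For $n=1,\dots,N$ we seek $(\bv^n,\bph^n,\bmu^n)\in\bX\times D(\cA)\times\cW^2_L$ such that, for all $\bz\in\cH^1_L$ and $\bw\in\bX$,
\begin{subequations}\label{disc}
\begin{align}
&(\partial_h\bph^n,\bz)+(\bj^n,\nabla_L\bz)=0,\label{d1}\\
&\cA\bph^n=\bmu^n+\lambda\bph^{n-1},\label{d2}\\
&m_{n-1}(\partial_h\bv^n,\bw)+a_{n-1}(\bv^n,\bw)+b(\bM^n;\bv^n,\bw)=-(\bph^{n-1}\bw,\nabla_L\bmu^n).\label{d3}
\end{align}
\end{subequations}
The first two equations do not involve $\bv^n$, and the third is linear in $\bv^n$. Observe that \eqref{d2} also holds for $n=0$.

\subsection{Existence of approximate solutions}

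\begin{proposition}\label{step}
For every $N$, the scheme \eqref{disc} has a solution. For $1\le n\le N$ it satisfies $P\bph^n=P\bph_0$ and
\begin{gather}
A_L\bmu^n=-\partial_h\bph^n-\bv^{n-1}\cdot\nabla\bph^{n-1},\label{strongmu}\\
2h\,b(\bM^n;\bw,\bw)=m_n(\bw,\bw)-m_{n-1}(\bw,\bw)\qquad\text{for all }\bw\in\bX.\label{mass}
\end{gather}
\end{proposition}

\begin{proof}
Suppose that $\bv^{n-1}\in\bX$ and $\bph^{n-1}\in D(\cA)$ are given, with $P\bph^{n-1}=P\bph_0$. Define $\cT:\cH^1_L\to(\cH^1_L)'$ by
\[
\langle\cT\bmu,\bz\rangle=\big(\cR(\bmu+\lambda\bph^{n-1})-\bph^{n-1},\bz\big)+h\big(\nabla_L\bmu-\bph^{n-1}\bv^{n-1},\nabla_L\bz\big).
\]
This map is monotone and Lipschitz continuous by Proposition~\ref{resolvent}. Lemma~\ref{mean} gives
\[
\langle\cT\bmu,\bmu\rangle\ge c\|\bmu\|_{\cH^1}-C+h\|\nabla_L\bmu\|^2-\big(C+h\|\bph^{n-1}\bv^{n-1}\|\big)\|\nabla_L\bmu\|,
\]
which tends to $+\infty$ as $\|\bmu\|_{\cH^1}\to\infty$. By \ref{BM}, $\cT$ has a zero $\bmu^n$. With $\bph^n=\cR(\bmu^n+\lambda\bph^{n-1})$, equations \eqref{d1} and \eqref{d2} hold. Taking $\bz\in\cN$ in \eqref{d1} shows that $P\bph^n=P\bph^{n-1}$.

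By \eqref{prod}, \eqref{ibp} and \ref{ell}, we have $\bmu^n\in\cW^2_L$ and \eqref{strongmu}. Thus $\bM^n\in\mathbf H^1(\Omega)$, and the bulk component of \eqref{strongmu} gives the discrete continuity equation
\[
\Div\bM^n=\rho'(\bv^{n-1}\cdot\nabla\varphi^{n-1}-\Delta\mu^n)=-\frac{\rho(\varphi^n)-\rho(\varphi^{n-1})}{h}.
\]
Together with \eqref{skew}, this is \eqref{mass}. Consequently the bounded bilinear form $m_{n-1}+ha_{n-1}+hb(\bM^n;\cdot,\cdot)$ is at least $\frac12(m_n+m_{n-1})$ on the diagonal. It is coercive by \eqref{korn}, and the Lax--Milgram theorem provides $\bv^n$.
\end{proof}

\section{Existence of Quasi-strong Solutions}\label{sec:exist}

\subsection{Uniform estimates}

We first show that the scheme dissipates energy.

\begin{lemma}\label{est1}
For all sufficiently small $h$, the energies $E^n=\Et(\bv^n,\bph^n)$ are nonincreasing in $n$. In particular, $\|\bv^n\|_{\bX}\le C$ for all $n$.
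\end{lemma}

\begin{proof}
Put $\mathbf e=\bv^n-\bv^{n-1}$. We test \eqref{d3} with $h\bv^n$ and use \eqref{mass} and $a_{n-1}\ge0$ to get
\[
\tfrac12m_n(\bv^n,\bv^n)-\tfrac12m_{n-1}(\bv^{n-1},\bv^{n-1})+\tfrac12m_{n-1}(\mathbf e,\mathbf e)\le-h(\bph^{n-1}\bv^n,\nabla_L\bmu^n).
\]
By \eqref{subgrad}, the concavity of $-\frac\lambda2\|\cdot\|^2$, \eqref{d2}, and \eqref{d1} with $\bz=h\bmu^n$,
\begin{align*}
\Ef(\bph^n)-\Ef(\bph^{n-1})&\le(\cA\bph^n-\lambda\bph^{n-1},\bph^n-\bph^{n-1})\\
&=-h\|\nabla_L\bmu^n\|^2+h(\bph^{n-1}\bv^{n-1},\nabla_L\bmu^n).
\end{align*}
Adding the two inequalities and using \eqref{korn}, \eqref{prod} and $|\bph^{n-1}|\le1$, we find
\[
E^n-E^{n-1}+\frac{c_*}2\|\mathbf e\|_{\bX}^2\le-h\|\nabla_L\bmu^n\|^2-h(\bph^{n-1}\mathbf e,\nabla_L\bmu^n)\le\frac h4\|\bph^{n-1}\mathbf e\|^2\le Ch\|\mathbf e\|_{\bX}^2 .
\]
So $E^n\le E^{n-1}$ if $Ch\le c_*/2$. The bound on $\bv^n$ follows from \eqref{korn}, since $\Ef$ is bounded below.
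\end{proof}

The second estimate contains all the regularity required in Definition~\ref{def}.

\begin{lemma}\label{est2}
For all sufficiently small $h$,
\begin{gather*}
\max_{0\le n\le N}\Big(\|\bph^n\|_{\cH^2}+\|\bmu^n\|_{\cH^1}+\|\partial_h\bph^n\|_{(\cH^1_L)'}\Big)\le C,\\
h\sum_{n=1}^N\Big(\|\partial_h\bph^n\|_{\cH^1}^2+\|\bmu^n\|_{\cH^2}^2+\|\bM^n\|_{\mathbf H^1(\Omega)}^2+\|\partial_h\bv^n\|_{\bX}^2\Big)\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Set $J_n=\|\bj^n\|$ and $D_n=\|\partial_h\bph^n\|_{\cH^1}$ for $n\ge0$, and $J_{-1}=0$. Then $D_0=0$, and $J_0\le C$ by \ref{A4}. We use Lemma~\ref{est1} and $|\bph^n|\le1$ throughout.

\smallskip\noindent\textbf{\itshape Reduction to $J_n$ and $D_n$.}
By \eqref{prod}, $\|\nabla_L\bmu^n\|\le J_n+C$. Since $P\bph^n=P\bph^{n-1}$, \eqref{poincare} gives
\[
(\bmu^n,\bph^n-\bph^{n-1})=(\bmu^n-P\bmu^n,\bph^n-\bph^{n-1})\le C\|\nabla_L\bmu^n\|.
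\]
Hence Lemma~\ref{mean} bounds $\bmu^n$, \eqref{H2} and \eqref{d2} bound $\bph^n$, and \eqref{d1} bounds $\partial_h\bph^n$:
\begin{equation}\label{r1}
\|\bmu^n\|_{\cH^1}+\|\bph^n\|_{\cH^2}+\|\partial_h\bph^n\|_{(\cH^1_L)'}\le C(1+J_n),\qquad n\ge0 .
\end{equation}
For $n\ge1$ we also have
\begin{align*}
\|\bmu^n\|_{\cH^2}&\le C\big(D_n+\|\bph^{n-1}\|_{\cH^2}+\|\bmu^n\|\big),\\
\|\bM^n\|_{\mathbf H^1(\Omega)}&\le C\big(1+\|\bph^{n-1}\|_{\cH^2}+\|\bmu^n\|_{\cH^2}\big),\\
\|\partial_h\bv^n\|_{\bX}&\le C\big(1+\|\bM^n\|_{\mathbf H^1(\Omega)}+\|\nabla_L\bmu^n\|\big).
\end{align*}
The first line follows from \eqref{strongmu}, \ref{ell} and \eqref{prod}, and the second from the definition of $\bM^n$. For the third, take $\bw=\partial_h\bv^n$ in \eqref{d3} and use \eqref{korn}, \eqref{bbound} and \eqref{prod}. With \eqref{r1}, these inequalities give
\begin{equation}\label{r2}
\|\bmu^n\|_{\cH^2}+\|\bM^n\|_{\mathbf H^1(\Omega)}+\|\partial_h\bv^n\|_{\bX}\le C(1+J_n+J_{n-1}+D_n),\qquad n\ge1.
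\end{equation}
The bound on $\partial_h\bv^n$ is also true for $n=0$, as $\partial_h\bv^0=0$. It remains to estimate $\max_nJ_n$ and $h\sum_nD_n^2$.

\smallskip\noindent\textbf{\itshape The Gronwall argument.}
Let $n\ge1$. We take $\bz=\partial_h\bmu^n$ in \eqref{d1}. This is admissible also for $n=1$, because $\bmu_0\in\cH^1_L$. By the definition of $\bj^n$,
\[
\nabla_L\partial_h\bmu^n=\partial_h\bj^n+\mathbf r^n,\qquad \mathbf r^n=\bph^{n-1}\partial_h\bv^{n-1}+(\partial_h\bph^{n-1})\bv^{n-2},
\]
and therefore
\begin{equation}\label{key}
(\bj^n,\partial_h\bj^n)+(\partial_h\bph^n,\partial_h\bmu^n)=-(\bj^n,\mathbf r^n).
\end{equation}
The first term is at least $(J_n^2-J_{n-1}^2)/(2h)$. By \eqref{d2} at the levels $n$ and $n-1$ and by \eqref{mono}, the second term is at least $D_n^2-\lambda\|\partial_h\bph^n\|D_{n-1}$. Ehrling's lemma for $\cH^1\subset\cL^2\subset(\cH^1_L)'$ and \eqref{d1} give
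\[
\lambda\|\partial_h\bph^n\|\le\tfrac14D_n+CJ_n .
\]
Finally, $\|\mathbf r^n\|\le C(1+J_{n-1}+J_{n-2}+D_{n-1})$ by \eqref{prod} and \eqref{r2}. Inserting these bounds into \eqref{key} and applying Young's inequality, we arrive at
\begin{align*}
\frac{J_n^2-J_{n-1}^2}{2h}+D_n^2&\le\tfrac14D_nD_{n-1}+CJ_n(1+J_{n-1}+J_{n-2}+D_{n-1})\\
&\le\tfrac14(D_n^2+D_{n-1}^2)+C(1+J_n^2+J_{n-1}^2+J_{n-2}^2).
\end{align*}
Since $D_0=0$, summation yields
\[
J_n^2+h\sum_{i=1}^nD_i^2\le J_0^2+Ch\sum_{i=0}^n(1+J_i^2),\qquad 1\le n\le N.
\]
For $Ch\le\frac12$, the discrete Gronwall lemma bounds the left-hand side by a constant. The assertion now follows from \eqref{r1} and \eqref{r2}.
\end{proof}

\subsection{Passage to the limit and energy equality}

\begin{proof}[Proof of Theorem~\ref{main}]
For a sequence $(y^n)$, let $y_h$ and $y_h^-$ be the step functions equal to $y^n$ and $y^{n-1}$, respectively, on $((n-1)h,nh]$. Let $\tilde y_h$ be the piecewise affine interpolant, so that $\partial_t\tilde y_h=\partial_hy^n$ on that interval.

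\smallskip\noindent\textbf{\itshape Compactness.}
By Lemmas~\ref{est1} and~\ref{est2}, along a subsequence $h\to0$ we have, weakly or weakly star,
\begin{align*}
\tilde\bv_h&\rightharpoonup\bv&&\text{in }H^1(0,T;\bX),\\
\tilde\bph_h&\rightharpoonup\bph&&\text{in }L^\infty(0,T;\cH^2)\cap H^1(0,T;\cH^1)\cap W^{1,\infty}(0,T;(\cH^1_L)'),\\
\bmu_h&\rightharpoonup\bmu&&\text{in }L^\infty(0,T;\cH^1_L)\cap L^2(0,T;\cH^2),\\
\bM_h&\rightharpoonup\bM&&\text{in }L^2(0,T;\mathbf H^1(\Omega)).
\end{align*}
The initial conditions \eqref{init} are preserved. The functions $\tilde\bv_h$ are uniformly $\frac12$-H\"older continuous with values in $\bX$. By interpolation between $\cH^1$ and $\cH^2$, the functions $\tilde\bph_h$ are uniformly $\frac18$-H\"older continuous with values in $\cH^{7/4}$. In these norms the step functions differ from the affine interpolants by $O(h^{1/2})$ and $O(h^{1/8})$, respectively. The embeddings $\bX\subset\bY$ and $\cH^{7/4}\subset C(\overline\Omega)\times C(\Gamma)$ are compact, so the Arzel\`a--Ascoli theorem gives
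\begin{align*}
\bph_h,\ \bph_h^-&\to\bph\quad\text{uniformly in space and time},\\
\bv_h,\ \bv_h^-&\to\bv\quad\text{strongly in }L^\infty(0,T;\bY)\text{ and weakly in }L^2(0,T;\bX).
\end{align*}
In particular $\rho(\varphi_h^-)$, $\nu(\varphi_h^-)$ and $\beta(\psi_h^-)$ converge uniformly, and $\bM=\rho(\varphi)\bv-\rho'\nabla\mu$.

\smallskip\noindent\textbf{\itshape Identification of the limit.}
Multiply \eqref{d1} and \eqref{d3} by a function in $C_c^\infty(0,T)$ and integrate in time. Apart from $b(\bM_h;\bv_h,\bw)$, every term is linear in a weakly convergent sequence, with uniformly convergent coefficients. For that term we write
\[
b(\bM_h;\bv_h,\bw)=b(\bM_h;\bv_h-\bv,\bw)+b(\bM_h;\bv,\bw).
\]
By \eqref{bbound}, the first summand tends to zero in $L^2(0,T)$, and the second converges weakly to $b(\bM;\bv,\bw)$. As $\cH^1_L$ and $\bX$ are separable, \eqref{c1} and \eqref{c3} hold for a.e.\ $t$.

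For \eqref{c2} we use Minty's argument. We have $\bph_h=\cR\bxi_h$, where $\bxi_h=\bmu_h+\lambda\bph_h^-$ converges weakly in $L^2(0,T;\cL^2)$ to $\bxi=\bmu+\lambda\bph$. The monotonicity of $\cR$ and the strong convergence of $\bph_h$ give
\[
\int_0^T(\bph-\cR\boldsymbol\eta,\bxi-\boldsymbol\eta)\,\mathrm dt\ge0\qquad\text{for all }\boldsymbol\eta\in L^2(0,T;\cL^2).
\]
Choosing $\boldsymbol\eta=\bxi-\varepsilon\boldsymbol\zeta$ with arbitrary $\boldsymbol\zeta$, dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we obtain $\bph=\cR\bxi$. This is \eqref{c2}. It includes $|\bph|<1$ a.e., and \eqref{H2} gives $(f(\varphi),g(\psi))\in L^\infty(0,T;\cL^2)$. Thus $(\bv,\bph,\bmu)$ is a quasi-strong solution.

\smallskip\noindent\textbf{\itshape Energy equality.}
By \eqref{subgrad} and \eqref{c2}, $\bmu+\lambda\bph\in\partial\Phi(\bph)$ for a.e.\ $t$. So \ref{chain} shows that $\Ef(\bph)=\Phi(\bph)-\frac\lambda2\|\bph\|^2$ is absolutely continuous on $[0,T]$. With \eqref{c1} for $\bz=\bmu$, we get
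\[
\frac{\mathrm d}{\mathrm dt}\Ef(\bph)=(\bmu,\partial_t\bph)=-\|\nabla_L\bmu\|^2+(\bph\bv,\nabla_L\bmu).
\]
Since $\varphi\in H^1(0,T;L^2(\Omega))$ and $\bv\in H^1(0,T;\bX)$, the function $m_{\bph}(\bv,\bv)$ is absolutely continuous as well. By \eqref{bulkCH}, $\Div\bM=-\partial_t\rho(\varphi)$. Hence \eqref{skew} and \eqref{c3} with $\bw=\bv$ give
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12m_{\bph}(\bv,\bv)=m_{\bph}(\partial_t\bv,\bv)+b(\bM;\bv,\bv)=-a_{\bph}(\bv,\bv)-(\bph\bv,\nabla_L\bmu).
\]
Adding the last two identities and integrating over $(0,t)$ proves \eqref{energy}.
\end{proof}

\end{document}
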